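\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{On an elementary ascending chain of mixed difference ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of A.~Levin's theorem that mixed difference ideals in one difference indeterminate over an arbitrary ordinary difference field fail the ascending chain condition. The ideals of our chain are written down explicitly, and they are mixed because a product of two nonzero polynomials in one variable is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Mixed difference ideals are basic to E.~Hrushovski's theory of difference schemes \cite{Hrushovski}, and that theory led to the question of whether they satisfy the ascending chain condition. A.~Levin \cite{Levin} proved that they do not, already in the ring $K\{y\}$ of difference polynomials in one indeterminate over any ordinary difference field $K$. His proof constructs the mixed ideal generated by a set through an infinite iteration. It then chooses quadratic forms whose index gaps are distinct powers of $2$, shows by a case analysis that the nonzero linear combinations of their transforms are irreducible, and deduces by induction that the iteration creates no new quadratic forms.

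J.~Wang \cite[Example 3.19]{Wang} later gave a simpler example in two indeterminates $y,z$, working in characteristic zero. He considers the mixed ideals generated by the binomials $\sigma^{k}(y)z-y\sigma^{k}(z)$, $1\leq k\leq n$, and describes them by means of additional infinite families of cubic generators. The verification, which is sketched there, rests on the primality of a lattice difference ideal.

In this note we prove Levin's theorem in its original generality without determining the mixed ideal generated by any set. The new step is to put all terms of degree at least $3$ into the ideals from the start. After that, the definition of a mixed ideal only has to be checked on products of two linear forms, and one substitution does this. The idea of using a space of quadratic forms that contains no nonzero such product is Levin's. Our binomials are, up to sign, those of Wang with $z=\sigma(y)$. The substitution, which replaces his prime ideal, is the classical parametrization of the rational normal curve. No result of either paper is used in the proof.

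\section{Background information}

Throughout, $K$ is an {\em ordinary difference field}, that is, a field with an endomorphism $\sigma$. The characteristic is arbitrary and $\sigma$ need not be surjective. The {\em ring of difference polynomials} $K\{y\}$ is the polynomial ring $K[y_{0},y_{1},y_{2},\dots]$, where $y=y_{0}$ and $\sigma$ is extended by $\sigma(y_{i})=y_{i+1}$. For $a\in K\{y\}$ and $i\geq 0$, we write $a_{i}$ for the {\em transform} $\sigma^{i}(a)$. A {\em term} is a power product of the $y_{i}$.

An ideal $I$ of $K\{y\}$ is a {\em difference ideal} if $\sigma(I)\subseteq I$. A difference ideal $I$ is {\em mixed} if
$$ab\in I\quad\Longrightarrow\quad ab_{1}\in I\qquad (a,b\in K\{y\}).$$
The difference ideal generated by a set $S$ is denoted by $[S]$; it is the ideal generated by all transforms of elements of $S$.

We put $M=[y]$. The power $M^{d}$ consists of the polynomials that have no term of degree less than $d$, and it is a difference ideal.

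\section{The main result}

For positive integers $k$ and $n$, set
$$B^{(k)}=y_{0}y_{k+1}-y_{1}y_{k},\qquad J^{(n)}=\big[B^{(1)},\dots,B^{(n)}\big]+M^{3}.$$
Each $J^{(n)}$ is a difference ideal. The product of a quadratic form and an element of $M$ lies in $M^{3}$, so every element of $J^{(n)}$ is the sum of an element of $M^{3}$ and a $K$-linear combination of the quadratic forms
\begin{equation}\label{eq:forms}
B^{(k)}_{i}=y_{i}y_{i+k+1}-y_{i+1}y_{i+k}\qquad (i\geq 0,\ 1\leq k\leq n).
\end{equation}

\begin{lemma}\label{lem:mixed}
The difference ideal $J^{(n)}$ is mixed.
\end{lemma}

\begin{proof}
Let $ab\in J^{(n)}$. A polynomial with nonzero constant term is invertible modulo $M^{3}$, since $(1-u)(1+u+u^{2})=1-u^{3}$ for $u\in M$. Hence, if one of $a,b$ lies outside $M$, then the other lies in $J^{(n)}$, and so does $ab_{1}$.

Now let $a,b\in M$, and let $f,g$ be their linear parts. Then $fg$ is the quadratic part of $ab$, so it is a $K$-linear combination of the forms~\eqref{eq:forms}. These forms vanish under the $K$-algebra homomorphism
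$$\varphi\colon K\{y\}\rightarrow K[t],\qquad y_{i}\mapsto t^{i}.$$
Thus $\varphi(f)\varphi(g)=0$. Since $K[t]$ is an integral domain and $\varphi$ is injective on linear forms, $f=0$ or $g=0$. Therefore $a\in M^{2}$ or $b\in M^{2}$, and in both cases $ab_{1}\in M^{3}\subseteq J^{(n)}$.
\end{proof}

\begin{theorem}[Levin]\label{thm:main}
For every ordinary difference field $K$, the ascending chain condition fails for mixed difference ideals of $K\{y\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mixed}, $J^{(1)}\subseteq J^{(2)}\subseteq\dots$ is a chain of mixed difference ideals. The only terms divisible by $y_{0}$ in the forms~\eqref{eq:forms} are $y_{0}y_{2},\dots,y_{0}y_{n+1}$. Hence the term $y_{0}y_{n+2}$ occurs in no element of $J^{(n)}$. It does occur in $B^{(n+1)}\in J^{(n+1)}$, so every inclusion is strict.
\end{proof}

\section{Final remarks}

The chain in \cite{Levin} consists of mixed ideals generated by finitely many quadratic binomials, and our proof also gives a chain of this kind. Indeed, the smallest mixed difference ideal $\big\langle B^{(1)},\dots,B^{(n)}\big\rangle$ containing $B^{(1)},\dots,B^{(n)}$ lies in $J^{(n)}$, and so does not contain $B^{(n+1)}$.

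The corollary drawn in \cite[Section 4]{Levin} can be read off from the same ideals. A difference ideal is {\em complete} if, whenever it contains a product of powers of transforms of an element $a$, it contains a power of a single transform of $a$.

\begin{corollary}[Levin]
For every ordinary difference field $K$, the ascending chain condition fails for complete difference ideals of $K\{y\}$.
\end{corollary}

\begin{proof}
If a product of powers of transforms of $a$ lies in $J^{(n)}$, then it lies in the prime ideal $M$. Hence $a_{i}\in M$ for some $i$, and $a_{i}^{3}\in J^{(n)}$. Thus every $J^{(n)}$ is complete.
\end{proof}

Finally, the ideals $J^{(n)}$ are not radical, since they contain $y^{3}$ but not $y$. According to a recent preprint of W.~Li and J.~Wang \cite[Theorem 1.1]{LiWang}, no radical example exists: in finitely many difference indeterminates over any ordinary difference field, every ascending chain of radical mixed difference ideals stabilizes.

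\end{document}
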